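\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rc}{r_{core}}
\newcommand{\rs}{r_{sat}}
\DeclareMathOperator{\Past}{Past}

\begin{document}

\title{A Quadratic Barrier at the Clustering Threshold of Random $k$-XORSAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random $k$-XORSAT instance is a system $Ax=b$ of $rn$ random parity equations in $n$ variables, with $k$ variables per equation. Its solution space shatters at a density $\rc(k)$ below the satisfiability threshold $\rs(k)$. Yung conjectured that linear-time algorithms stop working at $\rc(k)$, and proved this for certain sequential local algorithms.

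We prove unconditionally, for every $k\ge3$, that the cost of two broad classes of small-memory algorithms jumps at $\rc(k)$ from nearly linear to nearly quadratic. The algorithms may preprocess $A$ without limit, and we count only the number $T$ of times they read a bit of $b$. Let $\rc(k)<r<\rs(k)$. (1) Every algorithm with space $S$ that prints a solution in the order $x_1,\dots,x_n$, and whose answer is an affine function of $b$, needs $S^3(T+n)=\Omega(n^2)$. Its internal computation is arbitrary. (2) Every algorithm that assigns the variables as they are drawn in random order needs $(S+\log n)(T+n)=\Omega(n^2)$, even if it sees the nearby assigned values and receives a fresh $S$-bit hint from an all-powerful adviser before each draw. Its answer is arbitrary. In both classes $O(n\log n)$ reads suffice below $\rc(k)$, and $O(n^2)$ reads suffice up to $\rs(k)$.

Both proofs use the overlap gap property of the core. For (1), we show that a fast algorithm would give a short description of an unlikely property of $A$. For (2), we replace the $n$ hints by a constant number of hints and apply hypercontractivity.
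\end{abstract}

\section{Introduction}

\subsection{Background}

Fix $k\ge3$ and $r>0$. A random $k$-XORSAT instance has $n$ variables and $m=\lfloor rn\rfloor$ equations over $\F$. Independently for each equation, we choose a uniformly random set of $k$ variables and a uniformly random right-hand side. We write the instance as $Ax=b$ and identify the variables with $[n]$. The \emph{factor graph} joins each equation to its variables. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Logarithms are binary, and $|z|$ is the Hamming weight of $z$.

Solutions exist w.h.p.\ for $r<\rs(k)$ \cite{DM,DGM,PS}. Below the smaller density $\rc(k)$, one is found in linear time by repeatedly removing variables of degree at most one. Above $\rc(k)$ this procedure gets stuck, and the solutions split into well-separated clusters \cite{AM,IKKM}. Linear algebra still solves the instance, but Wiedemann's method \cite{Wie} takes about $n^2$ operations.

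Yung \cite{Yung} conjectured that no linear-time algorithm succeeds above $\rc(k)$. As evidence, he showed that sequential local algorithms fail there when their rule is unit clause propagation ($k\ge9$) or computes exact marginals on trees ($k\ge13$). Such algorithms look only at a bounded neighborhood of each variable, so their failure says little about running time. We ask how much work is needed above $\rc(k)$ by an algorithm that can look anywhere, and whether the quadratic cost of linear algebra is necessary.

\subsection{Main contribution}

We answer this question for two classes of algorithms with limited memory, defined formally in Section~\ref{sec:models}. In both classes the algorithm may depend arbitrarily on $A$. A \emph{probe} is a read of one bit of $b$. All other computation is free, so a lower bound on probes is also a lower bound on time.

The first class consists of general algorithms with $S$ bits of work space, random access to the input, and a write-only output. We say that the output is printed in $P$ \emph{sweeps} if the sequence of printed variables is a concatenation of at most $P$ increasing sequences. Printing $x_1,\dots,x_n$ in order takes one sweep. An algorithm has \emph{affine output} if, once $A$ and its coin flips are fixed, the solution it returns is an affine function of $b$. This condition concerns only the answer. It holds for every algorithm that returns the lexicographically first solution, or the solution found by Gaussian elimination with pivots chosen from $A$. It also holds for every method that uses $A$ and coin flips to precondition the system into a nonsingular square one.

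\begin{theorem}\label{thm:affine}
Let $k\ge3$ and $\rc(k)<r<\rs(k)$. There are constants $c,C>0$ with the following property. Suppose the positive integers $S,T,P$, which may depend on $n$, satisfy
\[
P^C S^3\,(T+n)\le cn^2 .
\]
Then every algorithm with space $S$ and affine output has probability $o(1)$ of printing a solution with at most $T$ probes and $P$ sweeps.
\end{theorem}

The second class places no condition on the answer. It extends the sequential local algorithms of \cite{GS,Yung}. Variables are drawn in uniformly random order, and each is assigned when it is drawn. The rule that assigns it sees the earlier decisions within a fixed radius $R$, and may probe $b$ adaptively at any location. Before each draw, an adviser who knows the instance and the entire history supplies an $S$-bit \emph{hint}. An $S$-bit global memory is a special case of such hints.

\begin{theorem}\label{thm:seq}
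Let $k\ge3$, $\rc(k)<r<\rs(k)$ and $R\ge0$. There is a constant $c>0$ with the following property. If
\[
(S+\log n)(T+n)\le cn^2 ,
\]
then every sequential algorithm with radius $R$ and $S$-bit hints has probability $o(1)$ of finding a solution with at most $T$ probes.
\end{theorem}

The case $S=0$, $T=n\log n$ already extends the conclusions of \cite{Yung} to every local rule and every $k\ge3$. The following upper bounds, which come from known methods, show that the threshold and the exponent $2$ are both correct.

\begin{theorem}\label{thm:upper}
Let $k\ge3$. Put $T=O(n\log n)$ if $r<\rc(k)$, and $T=mn$ if $\rc(k)\le r<\rs(k)$. Then w.h.p.\ a solution is found with $T$ probes by an algorithm with affine output, space $O(\log n)$ and one sweep. The same holds for a sequential algorithm with radius $0$ and no hints.
\end{theorem}

Thus, for $S,P=n^{o(1)}$, the number of probes needed in either class is at most $n^{1+o(1)}$ below $\rc(k)$ and is $n^{2-o(1)}$ at every density between $\rc(k)$ and $\rs(k)$. The condition $S=O(n)$ implicit in Theorem~\ref{thm:seq} is also necessary, since an $n$-bit hint can contain a solution.

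We do not prove Yung's conjecture for algorithms with unlimited memory. We also leave open whether the quadratic bound of Theorem~\ref{thm:affine} survives without affine output or with an unrestricted number of sweeps, and whether $S^3$ can be replaced by $S$.

\subsection{Phase transition of random $k$-XORSAT}

The \emph{core} of $A$ is what remains after repeatedly deleting a variable of degree at most one together with its equation, if it has one. Put
\[
g(\lambda)=\frac{\lambda}{(1-e^{-\lambda})^{k-1}},\qquad \rc(k)=\frac1k\min_{\lambda>0}g(\lambda).
\]
We use the following known description; see \cite{Mol,MM,AM} for the core and \cite{DGM,PS} for the last assertion.

\begin{fact}\label{fact:core}
For $r<\rc(k)$ the core is w.h.p.\ empty. For $r>\rc(k)$, let $\lambda$ be the largest solution of $g(\lambda)=kr$. W.h.p.\ the core has $n_c$ variables, $n_2$ variables of degree two and $m_c$ equations, where
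\[
\frac{n_c}n=1-e^{-\lambda}(1+\lambda)+o(1),\qquad
\frac{n_2}n=\frac{\lambda^2e^{-\lambda}}2+o(1),\qquad
\frac{km_c}n=\lambda(1-e^{-\lambda})+o(1).
\]
Moreover $\rs(k)<1$, and the limit of $m_c/n_c$ is less than $1$ when $r<\rs(k)$.
\end{fact}

\subsection{The two classes of algorithms}\label{sec:models}

In both classes a randomized algorithm receives a random seed of unlimited length, which is not charged to its memory.

\begin{definition}
A \textbf{branching program} with space $S$ is a directed acyclic graph with at most $2^S$ nodes and a start node. A node that is not a sink either probes one bit of $b$ and branches on its value, or prints a pair $(v,x_v)$ and moves to its unique successor. A run \emph{prints} $x\in\F^n$ if it prints each pair $(v,x_v)$ exactly once and nothing else.

An \textbf{algorithm with space $S$} assigns such a program to each matrix $A$ and each seed. It has \textbf{affine output} if for each $A$ and each seed there is an affine map $L:\F^m\to\F^n$ such that, whenever the program prints a solution of $Ax=b$, that solution is $L(b)$.
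\end{definition}

A random access machine with read-only input, $S$ bits of work space and running time $T$ gives a branching program with space $O(S+\log T)$.

Call two variables \emph{near} if their distance in the factor graph is at most $R$.

\begin{definition}
A \textbf{sequential algorithm} with radius $R$ and $S$-bit hints performs the following for $i=1,\dots,n$.
\begin{enumerate}
\item A hint $h_i\in\{0,1\}^S$ is chosen, as an arbitrary function of $A$, $b$, the seed and $v_1,\dots,v_{i-1}$.
\item A uniformly random unassigned variable $v_i$ is drawn.
\item The \emph{rule} of the algorithm receives $A$, the seed, $i$, $h_i$, $v_i$, and the assigned variables near $v_i$ with their \emph{notes}. It probes $b$ adaptively. It then assigns a value to $v_i$ and attaches to $v_i$ a note, which is an arbitrary string.
\end{enumerate}
\end{definition}

The $\tau$-decimation algorithm of \cite{Yung} has this form. It uses no hints, its notes are the assigned values, and it probes the equations within distance $R$ of $v_i$. Its expected number of probes is $O(n)$.

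\subsection{Technique}

The method of Borodin and Cook \cite{BC} shows that a short stretch of a computation cannot produce many correct outputs. It does not apply directly here. The solution space has dimension $\Theta(n)$, so an algorithm has a great deal of freedom to choose outputs that are easy to produce.

The separation of clusters does not by itself force quadratic time either. It makes a solver behave like the encoder of a good error-correcting code. Such encoders cannot run in linear time and sublinear space \cite{BM}, but some run in time $n^{1+o(1)}$ and polylogarithmic space \cite{CM}.

For Theorem~\ref{thm:affine} we therefore use the randomness of $A$ a second time. Suppose $P=1$. We perturb the input in $\Theta(S^2)$ rarely probed directions. By the overlap gap property, the responses of the algorithm yield a space of dense vectors in $\ker A$. Over a long stretch of the output, the coordinates of these vectors span only $O(S)$ dimensions. We record one subspace for each stretch and forget the individual coordinates. After taking a quotient and a random projection, this record has fewer than $n/2$ bits. Yet it identifies a small family of $k$-sets that contains a constant fraction of the equations. A random matrix has no such record.

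For Theorem~\ref{thm:seq} we cut time into a constant number of windows. A hint is chosen before the variable that will use it is drawn. It follows that the hints in one window can be replaced by a single hint, at the price of a few violated equations. What remains is one of only $2^{O(S+\log n)}$ maps whose coordinates are shallow decision trees. The overlap gap property and hypercontractivity show that each such map works for an $\exp(-\Omega(n^2/(T+n)))$ fraction of the inputs.

\subsection{Related works}

The overlap gap property (OGP) was introduced by Gamarnik and Sudan; see \cite{GS} and the survey \cite{Gam}. The idea of applying it to the core is Yung's \cite{Yung}. Chatterjee et al.\ \cite{CCK} later determined the exact threshold of Belief Propagation guided decimation on random $k$-XORSAT. Obstructions of this kind are also known for low-degree polynomials on random $k$-SAT \cite{BH} and for stable samplers on Max-$k$-XORSAT \cite{ZSSJ}. These results concern a particular algorithm or assume stability, whereas the algorithms considered here can change their whole output when one input bit changes. Garg, Kothari and Raz \cite{GKR} proved memory lower bounds for random constraints that arrive in a stream. We know of no earlier lower bound of quadratic order that begins at a clustering threshold.

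Several of our ingredients are borrowed. Lemma~\ref{lem:ogp} is a robust form of the cluster separation in \cite{MM,AM,IKKM}. Lemma~\ref{lem:rank} is the Borodin--Cook argument in the form that Abrahamson \cite{Abr} used for matrix--vector products. The first half of Lemma~\ref{lem:sketch} is a pinning argument, as used for random linear equations by Ayre et al.\ \cite{ACGM}. Taking a union bound over short descriptions of low-rank objects is in the spirit of \cite{GRW}. Lemma~\ref{lem:plain} is a form of the influence range bound of \cite{GS}. Lemma~\ref{lem:labels} resembles the analysis of random-order greedy algorithms in \cite{MS}.

\section{Overlap Gap Property}

Until the proof of Theorem~\ref{thm:upper}, fix $k\ge3$ and $\rc(k)<r<\rs(k)$. For $z\in\F^n$, let $\|z\|$ be the sum of the core degrees of the core variables $v$ with $z_v=1$. It satisfies the triangle inequality. The following lemma is proved in Appendix~\ref{app:ogp}.

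\begin{lemma}\label{lem:ogp}
There are constants $\kappa,\alpha,\delta\in(0,1/2)$ and $C_0$ such that w.h.p.\ $A$ has the following properties.
\begin{enumerate}
\item[(i)] $\|z\|\le\sqrt{C_0n|z|}$ for every $z\in\F^n$.
\item[(ii)] If $|Az|\le\delta n$, then $\|z\|<\alpha n$ or $\|z\|>2\alpha n$.
\item[(iii)] The set $K=\{z\in\ker A:\|z\|<\alpha n\}$ is a subspace of codimension at least $\kappa n/2$ in $\ker A$.
\end{enumerate}
\end{lemma}

We call such a matrix \emph{typical}. We write satisfiable right-hand sides as $b=Aw$, and let $\mu$ be the uniform measure on $w\in\F^n$. Since $Aw$ is uniform on the image of $A$, every subset $\mathcal B$ of that image satisfies
\begin{equation}\label{eq:plant}
2^{-m}|\mathcal B|\le\mu\{w:Aw\in\mathcal B\}.
\end{equation}

The OGP rules out shallow decision trees, with an error probability small enough for a union bound over hints.

\begin{lemma}\label{lem:trees}
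There is $c_1>0$ such that the following holds for every typical $A$ and every $t\ge1$. If each coordinate of $X:\F^m\to\F^n$ is computed by a decision tree of depth at most $t$, then
\[
\mu\{w:|AX(Aw)+Aw|\le\delta n/2\}\le4e^{-c_1n/t}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set in question and put $z(w)=X(Aw)+w$. For $w,w'\in\mathcal W$ we have $|A(z(w)+z(w'))|\le\delta n$. By (ii) and the triangle inequality, the condition $\|z(w)+z(w')\|<\alpha n$ is an equivalence relation on $\mathcal W$. If $w,w'$ are equivalent and $Aw=Aw'$, then $w+w'=z(w)+z(w')\in K$. So a class meets each coset of $\ker A$ within one coset of $K$. By (iii), every class $\mathcal C$ has
\begin{equation}\label{eq:class}
\mu(\mathcal C)\le2^{-\kappa n/2}.
\end{equation}

Put $\eta=\kappa/40$ and $p=\gamma/t$, where the constant $\gamma\in(0,1/2)$ satisfies $\sqrt{4C_0\gamma k/\eta}<\alpha/2$. Call a variable $v$ \emph{heavy at $w$} if, on input $Aw$, more than $kt/\eta$ of the $n$ trees probe an equation containing $v$. At most $\eta n$ variables are heavy. Call $y\in\F^n$ \emph{admissible at $w$} if $|y|\le2pn$ and $y$ vanishes on the heavy variables.

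A tree has the same value on $Aw$ and $A(w+y)$ unless, on $Aw$, it probes an equation that meets the support of $y$. For admissible $y$ we therefore have
\[
|z(w+y)+z(w)|\le2pn(kt/\eta+1)\le4\gamma kn/\eta ,
\]
and (i) gives $\|z(w+y)+z(w)\|<\alpha n/2$. Hence the sets
\[
N(\mathcal C)=\{w+y: w\in\mathcal C,\ y\text{ admissible at }w\}
\]
are disjoint for different classes $\mathcal C$.

Let $y$ have independent Bernoulli$(p)$ coordinates. It avoids the heavy variables with probability at least $e^{-2\eta pn}$. Given this, it is admissible with probability at least $1/2$, by Markov's inequality. Let $T_\varrho f(w)=\E f(w+y)$ be the noise operator, where $\varrho=1-2p$. The hypercontractive inequality \cite{OD} states that $T_\varrho$ is a contraction from $L^{1+\varrho^2}(\mu)$ to $L^2(\mu)$. With Cauchy--Schwarz it gives
\[
\tfrac12e^{-2\eta pn}\mu(\mathcal C)\le\langle 1_{N(\mathcal C)},T_\varrho1_{\mathcal C}\rangle\le\mu(N(\mathcal C))^{1/2}\mu(\mathcal C)^{1/(1+\varrho^2)}.
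\]
We square this, and use $(1-\varrho^2)/(1+\varrho^2)\ge p$ and \eqref{eq:class}, to obtain
\[
\mu(N(\mathcal C))\ge\tfrac14e^{-4\eta pn}\mu(\mathcal C)^{1-p}\ge\tfrac14e^{\kappa pn/5}\mu(\mathcal C).
\]
Summing over the classes gives $\mu(\mathcal W)\le4e^{-\kappa\gamma n/(5t)}$.
\end{proof}

\section{Preparation for the lower bounds}

The first two lemmas of this section are used for Theorem~\ref{thm:affine}, and the last two for Theorem~\ref{thm:seq}.

\subsection{Stretches of a run have low rank}

A \emph{stretch} is a sequence of consecutive nodes in a run of a branching program.

\begin{lemma}\label{lem:rank}
Fix $A$, an affine map $L(b)=Bb+x^0$, and a branching program with space $S\ge\log n$. Suppose that the program prints $L(Aw)$ on input $Aw$ for every $w$ in a set $\mathcal G$ with $\mu(\mathcal G)\ge2^{-S}$. Then some $w^*\in\mathcal G$ has the following property. If a stretch of the run on $Aw^*$ probes the set of equations $J$ and prints the set of variables $O$, then the map $w\mapsto(BAw)_O$ has rank at most $3S$ on the subspace $\{w:(Aw)_J=0\}$.
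\end{lemma}

\begin{proof}
Define the rank of any path in the program in the same way. It suffices to treat stretches that end with a print, since deleting final probes cannot decrease the rank.

Fix a node $\nu$ and $j\in[n]$. Consider the paths that start at $\nu$ and end at their $j$-th print. The set of $w$ for which $Aw$ follows such a path is empty or is a coset of $\{w:(Aw)_J=0\}$. These sets are disjoint for different paths. The path determines the printed values. So if its rank exceeds $3S$, these values agree with $L(Aw)$ on at most a $2^{-3S-1}$ fraction of the coset.

Sum over $\nu$ and $j$. The set of $w\in\mathcal G$ whose run has a stretch of rank above $3S$ has measure at most $n2^S2^{-3S-1}<2^{-S}$.
\end{proof}

\subsection{Compressing a family of subspaces}

Subspaces $V_1,\dots,V_k$ are \emph{dependent} if there are $u_i\in V_i$, not all zero, with $u_1+\dots+u_k=0$. We write $W^*$ for the space of linear forms on $W$.

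\begin{lemma}\label{lem:sketch}
Let $0<\eta<1$, let $s$ be a positive integer, and put $D=ks+\lceil\log(1/\eta)\rceil+1$. Let $W$ be a finite vector space over $\F$ with $\dim W>ks\lceil ks/\eta\rceil$. Let $V(1),\dots,V(n)$ be subspaces of $W^*$ of dimension at most $s$. Then there are a nonzero $w\in W$ and a linear map $\phi:W^*\to\F^D$ such that
\begin{enumerate}
\item[(a)] $\phi V(v_1),\dots,\phi V(v_k)$ are dependent for at most $2\eta n^k$ tuples $(v_1,\dots,v_k)\in[n]^k$;
\item[(b)] $\phi(u)\ne0$ for every $u\in W^*$ with $u(w)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,v_2,\dots$ be independent and uniform in $[n]$. Put $\Pi_j=V(v_1)+\dots+V(v_j)$ and $a_j=\E[\dim\Pi_{j+1}-\dim\Pi_j]$. A subspace adds fewer dimensions to a larger space, so $s\ge a_0\ge a_1\ge\dots\ge0$. The integer
\[
Z_j=\sum_{i=1}^k\dim\big((V(v_{j+i})+\Pi_j)/\Pi_j\big)-\dim(\Pi_{j+k}/\Pi_j)
\]
is nonnegative. It is positive exactly when the images of $V(v_{j+1}),\dots,V(v_{j+k})$ in $W^*/\Pi_j$ are dependent. Moreover
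\[
\E Z_j=ka_j-(a_j+\dots+a_{j+k-1})\le k(a_j-a_{j+k}).
\]
Let $\ell=\lceil ks/\eta\rceil$. The right-hand sides for $j=0,k,\dots,k(\ell-1)$ sum to at most $ks$, so one of them is at most $\eta$. Fix a suitable value $\Pi$ of the corresponding $\Pi_j$. Then $\dim\Pi\le ks\ell$, and at most $\eta n^k$ tuples are dependent modulo $\Pi$.

Since $\dim\Pi<\dim W$, some nonzero $w\in W$ is annihilated by $\Pi$. Let $\psi:W^*/\Pi\to\F^{D-1}$ be a uniformly random linear map, and set
\[
\phi(u)=\big(u(w),\psi(u+\Pi)\big).
\]
Then (b) holds, and $\phi$ factors through $W^*/\Pi$. A tuple that is independent modulo $\Pi$ stays independent if $\psi$ is injective on its sum. That sum has dimension at most $ks$, so injectivity fails with probability at most $2^{ks-D+1}\le\eta$. Hence some $\psi$ satisfies (a).
\end{proof}

\subsection{Windows and plain equations}

We generate the order of a sequential algorithm by giving each variable an independent uniform \emph{time} in $[0,1]$ and drawing the variables by increasing time. Divide $[0,1]$ into $q$ equal intervals. The variables whose times lie in the $a$-th interval form the \emph{window} $I_a$.

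For an equation $e$, let $\Past(e)$ be the smallest set of variables that contains the variables of $e$ and that contains, with each $v$, every earlier variable near $v$. Let $\mathsf B(e,\rho)$ be the ball of radius $\rho$ around $e$ in the factor graph. Given $\rho\ge R$, $\Delta$ and $q$, call $e$ \emph{plain} if
\begin{itemize}
\item $\Past(e)\subseteq\mathsf B(e,\rho)$;
\item $\mathsf B(e,2\rho)$ has at most $\Delta$ nodes;
\item the variables in $\mathsf B(e,2\rho)$ lie in distinct windows.
\end{itemize}
A variable near a variable of $\mathsf B(e,\rho)$ lies in $\mathsf B(e,2\rho)$. So the ball $\mathsf B(e,2\rho)$ and the windows of its variables determine whether $e$ is plain, and determine $\Past(e)$ if it is. Two plain equations whose pasts intersect are within distance $2\rho$. Hence each variable belongs to $\Past(e)$ for at most $\Delta$ plain equations $e$. The next lemma is proved in Appendix~\ref{app:plain}.

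\begin{lemma}\label{lem:plain}
For every $R\ge0$ and $\epsilon>0$ there are constants $\rho,\Delta,q$ such that w.h.p.\ all but at most $\epsilon n$ equations are plain.
\end{lemma}

\subsection{Labels chosen before the draw}

\begin{lemma}\label{lem:labels}
Let $I$ be a set of size $N$, let $\Sigma$ be finite, and let $f:I\times\Sigma\to[0,1]$ and $0<\eta<1$. Let $v_1,\dots,v_N$ be a uniformly random ordering of $I$, and let $\sigma_i\in\Sigma$ be a function of $v_1,\dots,v_{i-1}$. With probability at least $1-(N|\Sigma|+1)e^{-\eta^3N/2}$,
\[
\min_{\sigma\in\Sigma}\sum_{v\in I}f(v,\sigma)\le\sum_{i=1}^Nf(v_i,\sigma_i)+3\eta N.
\]
\end{lemma}

\begin{proof}
Write the left-hand side as $\theta N$. The set $\{v_i,\dots,v_N\}$ is a uniformly random subset of $I$ of its size. Suppose this size is at least $\eta N$, and fix $\sigma$. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, the average of $f(\cdot,\sigma)$ over this set is at least $\theta-\eta$, except with probability $e^{-2\eta^3N}$. Take a union bound over $i$ and $\sigma$.

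For $\sigma=\sigma_i$, this average equals $\E[f(v_i,\sigma_i)\mid v_1,\dots,v_{i-1}]$. Outside the exceptional event, these conditional expectations therefore sum to at least $(\theta-2\eta)N$. By Azuma's inequality, $\sum_if(v_i,\sigma_i)$ falls short of their sum by more than $\eta N$ with probability at most $e^{-\eta^2N/2}$.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
A program with fewer than $n$ nodes cannot print an assignment, so assume $S\ge\log n$. Put $C=k/(2\alpha)$ and
\[
\eta=\tfrac13(4P)^{-C},\qquad s=4S,\qquad d=ks\lceil ks/\eta\rceil+S+1,\qquad
p=\left\lceil\frac{2d(n+kT)}{\kappa nS}\right\rceil .
\]
Let $D$ be as in Lemma~\ref{lem:sketch}. Implied constants depend only on $k$ and $r$. For $c\le1$ the hypothesis gives $P\le n$, and hence $D=O(S)$. Also $d=O(P^CS^2)$ and $p=O(P^CS(T+n)/n)$. So for small enough $c$,
\begin{equation}\label{eq:budget}
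d\le\kappa n/2\qquad\text{and}\qquad p\,\big(sD+\log(n+1)\big)\le n/2.
\end{equation}

\medskip\noindent\textbf{Step 1: a property of random matrices.}
A \emph{sketch} is a map from $[n]$ to subspaces of $\F^D$ that can be obtained as follows. Give each variable a sweep number in $[P]$. List the variables by sweep number, and by index within a sweep. Cut the list into $p$ consecutive, possibly empty, parts. Give all variables in a part the same subspace, of dimension at most $s$. By \eqref{eq:budget}, the number of sketches is at most
\[
P^n(n+1)^p2^{sDp}\le P^n2^{n/2}.
\]

A tuple of variables, or an equation, is \emph{dependent} in a sketch if the subspaces of its variables are dependent. A sketch is \emph{sparse} if at most $2\eta n^k$ tuples in $[n]^k$ are dependent. For a fixed sparse sketch and large $n$, the equations of $A$ are dependent with probability at most $3\eta$ each, independently of one another. The probability that at least $2\alpha n/k$ of them are dependent is therefore at most
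\[
2^m(3\eta)^{2\alpha n/k}\le(2P)^{-n}.
\]
Thus, with probability at least $1-2^{-n/2}$,
\begin{equation}\label{eq:nosketch}
\text{every sparse sketch has fewer than }2\alpha n/k\text{ dependent equations.}
\end{equation}

Fix a typical $A$ that satisfies \eqref{eq:nosketch}. Take any program with space $S$ and any affine map $L(b)=Bb+x^0$. Call $b$ \emph{good} if $L(b)$ is a solution and the program prints it with at most $T$ probes and $P$ sweeps. We claim that the fraction of good $b$ is less than $2^{-S}\le1/n$. Applied to each seed, this proves the theorem.

Suppose the claim is false. By \eqref{eq:plant}, the set $\mathcal G=\{w:Aw\text{ is good}\}$ has measure at least $2^{-S}$. Take $w^*$ from Lemma~\ref{lem:rank}. From now on we consider only the run on $Aw^*$.

\medskip\noindent\textbf{Step 2: dense kernel vectors from rarely probed directions.}
Define the linear map $z(w)=BAw+w$. The set $\{w:AL(Aw)=Aw\}$ contains $\mathcal G$ and is a coset of
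\[
W_0=\{w:Az(w)=0\}.
\]
So $W_0$ has codimension at most $S$.

The map $z$ is the identity on $\ker A$. By Lemma~\ref{lem:ogp}(iii), the map $w\mapsto z(w)+K$ into $\F^n/K$ has rank at least $\kappa n/2$. Hence there is a set of at least $\kappa n/2$ variables whose unit vectors have linearly independent images.

Define the \emph{load} of a variable to be one plus the number of probes in the run to equations containing it. The loads sum to at most $n+kT$. Let $Y$ consist of the $d$ variables of smallest load in the set just found. Their total load is at most $2d(n+kT)/(\kappa n)\le pS$.

Let $W$ be the space of vectors in $W_0$ that are supported on $Y$. Then $\dim W\ge d-S>ks\lceil ks/\eta\rceil$. Every nonzero $w\in W$ has $z(w)\in\ker A\setminus K$. By Lemma~\ref{lem:ogp}(ii),
\begin{equation}\label{eq:dense}
\|z(w)\|>2\alpha n\qquad\text{for all }w\in W\setminus\{0\}.
\end{equation}
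Define $u_v\in W^*$ by $u_v(w)=z(w)_v$. Since $z(W)\subseteq\ker A$,
\begin{equation}\label{eq:relation}
\sum_{v\in e}u_v=0\qquad\text{for every equation }e.
\end{equation}

\medskip\noindent\textbf{Step 3: one subspace for each stretch.}
In the run, mark every probe of an equation that meets $Y$, and every print of a variable in $Y$. There are at most $pS$ marks. Cut the run into $p$ stretches, possibly empty, with at most $S$ marks each.

Consider one stretch, with probed set $J$ and printed set $O$. Impose on $w\in W$ the condition $(Aw)_e=0$ for each of its marked probes $e$, and $w_v=0$ for each of its marked prints $v$. These conditions define a subspace of codimension at most $S$ in $W$. Since $w$ is supported on $Y$, they imply $(Aw)_J=0$ and $z(w)_O=(BAw)_O$. By Lemma~\ref{lem:rank}, the map $w\mapsto z(w)_O$ has rank at most $3S$ on this subspace, and hence at most $4S=s$ on $W$.

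For each variable $v$, let $V(v)$ be the span of the forms $u_{v'}$, over all $v'$ printed in the same stretch as $v$. We have shown that $\dim V(v)\le s$.

\medskip\noindent\textbf{Step 4: the contradiction.}
Lemma~\ref{lem:sketch} provides a nonzero $w\in W$ and a map $\phi$. The run has at most $P$ sweeps, so $v\mapsto\phi V(v)$ is a sketch. It is sparse by (a).

By \eqref{eq:dense}, more than $2\alpha n/k$ equations contain a variable $v$ with $u_v(w)=1$. Let $e$ be one of them. The vectors $\phi(u_v)\in\phi V(v)$, $v\in e$, sum to zero by \eqref{eq:relation}, and are not all zero by (b). So $e$ is dependent in the sketch. This contradicts \eqref{eq:nosketch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Put $\epsilon=\delta/6$ and take $\rho,\Delta,q$ from Lemma~\ref{lem:plain}. Put
\[
\eta=\frac{\epsilon}{3\Delta},\qquad t=\left\lceil\frac{\Delta(T+n)}{\epsilon n}\right\rceil,\qquad\Sigma=[n]\times\{0,1\}^S .
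\]
Condition on the seed, on $A$, and on the windows $I_1,\dots,I_q$. W.h.p.\ $A$ is typical, at most $\epsilon n$ equations are not plain, and each window has at least $n/(2q)$ variables. Assume that all of this holds. The remaining randomness consists of $b$ and the orderings of the windows, which are independent and uniform.

\medskip\noindent\textbf{Step 1: replaying the algorithm.}
A \emph{labeling} is a map $\sigma:[n]\to\Sigma$. The actual run defines the labeling $\sigma^*(v_i)=(i,h_i)$. For any labeling $\sigma$ and any $b$, we define a \emph{replay} that treats the windows in order. It applies the rule to each variable $v$, using the step number and hint $\sigma(v)$ and the notes of the near variables in earlier windows. If the rule is undefined on these data or attempts more than $t$ probes, then $v$ gets the value $0$ and an empty note.

Let $X_\sigma(b)_v$ be the value of $v$ in the replay if $v$ lies in a plain equation, and $0$ otherwise. For a plain equation $e$, the values of its variables are found by applying the rule only to the variables of $\Past(e)$. So they depend only on the labels in $\Past(e)$, and each coordinate of $X_\sigma$ is a decision tree of depth at most $\Delta t$.

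Let $F_b(\sigma)$ be the number of plain equations violated by $X_\sigma(b)$. Suppose that the actual run finds a solution with at most $T$ probes. At most $T/t$ variables use more than $t$ probes, and they lie in the pasts of at most $\Delta T/t\le\epsilon n$ plain equations. For every other plain equation $e$, the replay of $\sigma^*$ agrees with the actual run on $\Past(e)$, by induction on time. Here we use that, within $\mathsf B(e,2\rho)$, an earlier variable always lies in an earlier window. Hence
\begin{equation}\label{eq:real}
F_b(\sigma^*)\le\epsilon n .
\end{equation}

\medskip\noindent\textbf{Step 2: one label for each window.}
Fix $b$. The past of a plain equation contains at most one variable from each window. So once the labels outside $I_a$ are fixed, we can write
\[
F_b(\sigma)=\text{constant}+\Delta\sum_{v\in I_a}f(v,\sigma(v)),\qquad 0\le f\le1 .
\]
Condition on the orderings of $I_1,\dots,I_{a-1}$ and use the labels $\sigma^*$ on those windows. Fix one constant label for each of $I_{a+1},\dots,I_q$. This determines $f$. Within $I_a$, each label of the actual run is determined before its variable is drawn, so Lemma~\ref{lem:labels} applies. It shows that $\sigma^*$ can be replaced on $I_a$ by a constant label, while increasing $F_b$ by at most $3\eta\Delta|I_a|=\epsilon|I_a|$.

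By a union bound, this holds simultaneously for all $a$ and all choices of the later constants, except with probability at most
\[
\zeta=q|\Sigma|^q(n|\Sigma|+1)\,e^{-\eta^3n/(4q)}.
\]
Outside this exceptional event, we make the replacements for $a=q,q-1,\dots,1$. We obtain a labeling $\sigma$ that is constant on each window and has $F_b(\sigma)\le F_b(\sigma^*)+\epsilon n$.

\medskip\noindent\textbf{Step 3: the union bound.}
Let $\mathcal B$ be the set of $b$ for which the algorithm finds a solution within $T$ probes with probability greater than $\zeta$, over the orderings of the windows. Each $b\in\mathcal B$ lies in the image of $A$. By \eqref{eq:real} and Step 2, it has a labeling $\sigma$, constant on each window, with $F_b(\sigma)\le2\epsilon n$. Counting also the equations that are not plain, $X_\sigma(b)$ violates at most $3\epsilon n=\delta n/2$ equations.

There are $|\Sigma|^q$ such labelings. By \eqref{eq:plant} and Lemma~\ref{lem:trees}, the conditional success probability is at most
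\begin{equation}\label{eq:final}
\zeta+4|\Sigma|^qe^{-c_1n/(\Delta t)} .
\end{equation}
Put $Z=n^2/(T+n)\le n$. Then $n/(\Delta t)\ge\epsilon Z/(2\Delta^2)$. The hypothesis says that $\log|\Sigma|=S+\log n\le cZ$, and in particular $Z\to\infty$. The constants $q,\eta,\Delta,\epsilon,c_1$ do not depend on $c$. So for small enough $c$, the bound \eqref{eq:final} is $e^{-\Omega(Z)}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to find a matrix $B$, depending only on $A$ and having at most $T$ nonzero entries, such that $Bb$ is w.h.p.\ a solution. Each coordinate of $Bb$ can then be computed separately, in any order, by keeping a running parity. This gives both a branching program with $O(T+n)$ nodes and a sequential algorithm of radius $0$.

For any $r<\rs(k)$, choose $B$ with $ABb=b$ on the image of $A$. It has at most $mn$ nonzero entries, and w.h.p.\ $b$ lies in the image.

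For $r<\rc(k)$, peel in rounds. A round removes every remaining equation that has a variable occurring in no other remaining equation. Choose one such variable as the \emph{pivot} of the equation. Jiang, Mitzenmacher and Thaler \cite{JMT} proved that w.h.p.\ all equations are removed within $\ell=\log\log n/\log(k-1)+O(1)$ rounds. Set the variables that are not pivots to $0$, and solve for the pivots in reverse order. The pivot of $e$ is the sum of $b_e$ and at most $k-1$ pivots from strictly later rounds. So every variable is a sum of at most $(k-1)^\ell=O(\log n)$ bits of $b$.
\end{proof}

\begin{thebibliography}{ACGM20}

\bibitem[Abr91]{Abr} K.~Abrahamson. Time-space tradeoffs for algebraic problems on general sequential machines. \emph{J. Comput. Syst. Sci.}, 43, 1991.

\bibitem[ACGM20]{ACGM} P.~Ayre, A.~Coja-Oghlan, P.~Gao and N.~M\"uller. The satisfiability threshold for random linear equations. \emph{Combinatorica}, 40, 2020.

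\bibitem[AM15]{AM} D.~Achlioptas and M.~Molloy. The solution space geometry of random linear equations. \emph{Random Struct. Algorithms}, 46, 2015.

\bibitem[BC82]{BC} A.~Borodin and S.~Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 11, 1982.

\bibitem[BH21]{BH} G.~Bresler and B.~Huang. The algorithmic phase transition of random $k$-SAT for low degree polynomials. \emph{FOCS}, 2021.

\bibitem[BM05]{BM} L.~Bazzi and S.~Mitter. Encoding complexity versus minimum distance. \emph{IEEE Trans. Inf. Theory}, 51, 2005.

\bibitem[CCK$^+$25]{CCK} A.~Chatterjee, A.~Coja-Oghlan, M.~Kang, L.~Krieg, M.~Rolvien and G.~B.~Sorkin. Belief Propagation guided decimation on random $k$-XORSAT. arXiv:2501.17657, 2025.

\bibitem[CM24]{CM} J.~Cook and D.~Moshkovitz. Explicit time and space efficient encoders exist only with random access. \emph{CCC}, 2024.

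\bibitem[DGM$^+$10]{DGM} M.~Dietzfelbinger, A.~Goerdt, M.~Mitzenmacher, A.~Montanari, R.~Pagh and M.~Rink. Tight thresholds for cuckoo hashing via XORSAT. \emph{ICALP}, 2010.

\bibitem[DM02]{DM} O.~Dubois and J.~Mandler. The 3-XORSAT threshold. \emph{FOCS}, 2002.

\bibitem[Gam21]{Gam} D.~Gamarnik. The overlap gap property: a topological barrier to optimizing over random structures. \emph{Proc. Natl. Acad. Sci.}, 118, 2021.

\bibitem[GKR20]{GKR} S.~Garg, P.~K.~Kothari and R.~Raz. Time-space tradeoffs for distinguishing distributions and applications to security of Goldreich's PRG. arXiv:2002.07235, 2020.

\bibitem[GRW18]{GRW} A.~Golovnev, O.~Regev and O.~Weinstein. The minrank of random graphs. \emph{IEEE Trans. Inf. Theory}, 64, 2018.

\bibitem[GS17]{GS} D.~Gamarnik and M.~Sudan. Performance of sequential local algorithms for the random NAE-$K$-SAT problem. \emph{SIAM J. Comput.}, 46, 2017.

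\bibitem[Hoe63]{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.

\bibitem[IKKM12]{IKKM} M.~Ibrahimi, Y.~Kanoria, M.~Kraning and A.~Montanari. The set of solutions of random XORSAT formulae. \emph{SODA}, 2012.

\bibitem[Jan14]{Jan} S.~Janson. The probability that a random multigraph is simple, II. \emph{J. Appl. Probab.}, 51A, 2014.

\bibitem[JMT14]{JMT} J.~Jiang, M.~Mitzenmacher and J.~Thaler. Parallel peeling algorithms. \emph{SPAA}, 2014.

\bibitem[MM09]{MM} M.~M\'ezard and A.~Montanari. \emph{Information, Physics, and Computation}. Oxford University Press, 2009.

\bibitem[Mol05]{Mol} M.~Molloy. Cores in random hypergraphs and Boolean formulas. \emph{Random Struct. Algorithms}, 27, 2005.

\bibitem[MS08]{MS} C.~Mathieu and W.~Schudy. Yet another algorithm for dense max cut: go greedy. \emph{SODA}, 2008.

\bibitem[O'D14]{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

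\bibitem[PS16]{PS} B.~Pittel and G.~B.~Sorkin. The satisfiability threshold for $k$-XORSAT. \emph{Combin. Probab. Comput.}, 25, 2016.

\bibitem[Wie86]{Wie} D.~Wiedemann. Solving sparse linear equations over finite fields. \emph{IEEE Trans. Inf. Theory}, 32, 1986.

\bibitem[Yun24]{Yung} K.~Yung. Limits of sequential local algorithms on the random $k$-XORSAT problem. \emph{ICALP}, 2024. arXiv:2404.17775.

\bibitem[ZSSJ26]{ZSSJ} L.~Zhou, N.~Shutty, M.~Sellke and S.~P.~Jordan. Gibbs sampling in the shattered phase by decoded quantum interferometry. arXiv:2609.40345, 2026.

\end{thebibliography}

\begin{appendices}

\section{Proof of Lemma~\ref{lem:ogp}}\label{app:ogp}

\textbf{Property (i).} The degrees of the variables are binomial with bounded mean, and the sum of their squares has mean and variance $O(n)$. So w.h.p.\ this sum is at most $C_0n$, for a suitable $C_0$. Property (i) follows by Cauchy--Schwarz.

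\medskip\noindent\textbf{Property (ii).} Put $N=km_c$. By Fact~\ref{fact:core},
\[
\frac{2(k-1)n_2}{N}=\beta(\lambda)+o(1),\qquad\text{where }\beta(\lambda)=\frac{(k-1)\lambda}{e^\lambda-1}.
\]
The function $\beta$ decreases strictly from $k-1$ to $0$, and $(\ln g)'(\lambda)=(1-\beta(\lambda))/\lambda$. So $g$ has its unique minimum where $\beta=1$. As $r>\rc(k)$, the largest solution of $g(\lambda)=kr$ lies to the right of this minimum. Hence $\beta(\lambda)<1$.

Condition on the set of core variables, the set of core equations, and the core degrees $d_v\ge2$. We may assume that they satisfy Fact~\ref{fact:core} and $\sum d_v^2\le C_0n$. The core is then uniform among the incidence matrices with these degrees, since exchanging one such matrix for another does not affect the deletions that lead to the core.

We generate it by matching the $N$ half-edges of the variables uniformly at random to the $N$ slots of the equations. Since $N=\Theta(n)$ and the sum of all squared degrees is $O(n)$, the probability that there is no repeated incidence is bounded away from zero \cite{Jan}. It is therefore enough to prove (ii) w.h.p.\ for the random matching.

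Let $\alpha$ be small and $\alpha n\le h\le2\alpha n$. Put $\xi=\sqrt{h/(2n_2)}\le1$. The number of sets of core variables with total degree $h$ is at most
\begin{equation}\label{eq:sets}
\xi^{-h}\prod_v(1+\xi^{d_v})\le\xi^{-h}e^{n_2\xi^2+n\xi^3}=\Big(\frac{2en_2}{h}\Big)^{h/2}e^{O(\sqrt\alpha\,h)} .
\end{equation}
The half-edges of such a set occupy a uniformly random set of $h$ slots. We count the sets of $h$ slots that meet at most $\delta n$ equations an odd number of times. For $0<y\le1$,
\[
1\le\sum_i\binom k{2i}y^{2i}\le e^{\binom k2y^2}
\qquad\text{and}\qquad
\sum_i\binom k{2i+1}y^{2i+1}\le2^k ,
\]
where we used $\binom k{2i}\le\binom k2^i/i!$. Put $\Gamma=\sum_{j\le\delta n}\binom{m_c}j2^{kj}$ and $y=\sqrt{h/((k-1)N)}$. The count is at most
\begin{equation}\label{eq:slots}
\Gamma\,y^{-h}e^{m_c\binom k2y^2}=\Gamma\Big(\frac{e(k-1)N}{h}\Big)^{h/2}.
\end{equation}
Also $h!\le eh(h/e)^h$, so
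\[
\binom Nh\ge\frac{(N-h)^h}{h!}\ge\frac1{eh}\Big(\frac{eN}h\Big)^he^{-O(\alpha h)} .
\]
Multiply \eqref{eq:sets} by \eqref{eq:slots} and divide by $\binom Nh$. The expected number of core vectors $z$ with $\|z\|=h$ that give an odd sum in at most $\delta n$ core equations is at most
\[
eh\,\Gamma\Big(\frac{2(k-1)n_2}{N}\Big)^{h/2}e^{O(\sqrt\alpha\,h)} .
\]
Since $\beta(\lambda)<1$, there is $c_2>0$ such that this is at most $eh\Gamma e^{-c_2h}$ for every sufficiently small $\alpha$ and large $n$. Given $\alpha$, choose $\delta$ so small that $\Gamma\le e^{c_2\alpha n/2}$. The sum over $\alpha n\le h\le2\alpha n$ then tends to zero. Core equations contain only core variables, so (ii) follows.

\medskip\noindent\textbf{Property (iii).} By Fact~\ref{fact:core}, there is $\kappa\in(0,1/2)$ such that w.h.p.\ $n_c-m_c\ge\kappa n$. Take $\alpha$ above so small that its binary entropy satisfies $H(\alpha)\le\kappa/2$.

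If $z,z'\in K$, then $\|z+z'\|<2\alpha n$, so $z+z'\in K$ by (ii). Thus $K$ is a subspace. Every kernel vector of the core extends to a vector in $\ker A$, by undoing the deletions. So the restriction of a uniform vector of $\ker A$ to the core is uniform on a space of dimension at least $\kappa n$. The restrictions of the vectors in $K$ have weight below $\alpha n$, and there are at most $2^{H(\alpha)n}$ of them. Hence $|K|/|\ker A|\le2^{-\kappa n/2}$. \qed

\section{Proof of Lemma~\ref{lem:plain}}\label{app:plain}

Consider the random tree whose root is an equation with $k$ child variables, in which every variable has Poisson$(kr)$ child equations and every other equation has $k-1$ child variables. Give its variables independent uniform times. For each fixed radius, the balls around two given equations of the instance converge in distribution to two independent copies of the corresponding ball of this tree; see \cite{MM}. Being plain depends only on a ball and the windows in it. By Chebyshev's inequality, the fraction of plain equations converges in probability to the probability that the root is plain.

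We show that the past of the root is almost surely finite. There are at most $4^i$ plane trees with $i$ nodes. Since $r<1$, the expected number of ways to choose $j$ children of a node is at most $k^j$. So the expected number of subtrees with $i$ nodes that contain the root is at most $(4k)^i$.

Divide $[0,1]$ into $\Lambda>(8k)^R$ equal intervals, fix one of them, and call a variable \emph{open} if its time lies in it. Join two open variables if they are near. Suppose that an infinite component contains a variable of depth $h$. Then for every $j$, some subtree that contains the root and has at most $h+1+Rj$ nodes contains $j$ open variables. The probability of this is at most
\[
\sum_{i\le h+1+Rj}(4k)^i\,2^i\,\Lambda^{-j},
\]
which tends to zero as $j\to\infty$. So almost surely all components are finite, for each of the $\Lambda$ intervals.

Each variable is near only finitely many others. If the past of the root were infinite, K\H{o}nig's lemma would give an infinite sequence of variables with decreasing times, each near the next. Its times would eventually stay in one interval, giving an infinite component. So the past is almost surely finite.

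Now choose $\rho\ge R$ so that the past of the root lies within distance $\rho$ with probability at least $1-\epsilon/4$. Choose $\Delta$ so that the ball of radius $2\rho$ has at most $\Delta$ nodes with probability at least $1-\epsilon/4$. Finally choose $q\ge4\Delta^2/\epsilon$, so that at most $\Delta$ given variables lie in distinct windows with probability at least $1-\epsilon/4$. The root is then plain with probability at least $1-3\epsilon/4$. Since $m\le n$, the lemma follows. \qed

\end{appendices}

\end{document}
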